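# The Friedmann equation for an arbitrary entropy-area relation from an action with two degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections to the horizon entropy, and the Debye correction to equipartition, lead to Friedmann equations of the form $h(H^2+k/a^2)=8\pi G\rho/3$. For every smooth increasing $h$ we construct an explicit local action in four dimensions with a preferred foliation. It yields this Friedmann equation, a modified Einstein equation in spherical symmetry, the associated Newton's law, and black holes with the prescribed entropy. Near Friedmann-Robertson-Walker (FRW) data it has exactly two gravitational degrees of freedom, nonlinearly and without symmetry. One free constant makes all sub-Hubble gravitational waves stable during any finite period of expansion. A further, spatially nonlocal term makes them luminal and removes their quartic dispersion, without changing the spherical solutions or the number of degrees of freedom.

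**Keywords:** holographic principle, Friedmann equation, Debye model, degrees of freedom.

## I. INTRODUCTION

The work of Bekenstein and Hawking [1] tied gravity to thermodynamics. Jacobson [2] turned this link into a derivation of the Einstein equation, and Verlinde [3] proposed that gravity is an entropic force. On either view, a change in the entropy-area relation should change the dynamics of the universe.

Friedmann equations with corrected entropies were obtained from the first law in Ref. [4] and from the entropic force in Ref. [5]. Gao [6] replaced equipartition by the Debye law. Liu, Dai, Hu and Deng [7] combined the Debye law with a logarithmic entropy. These arguments give equations for spherical screens, but no dynamics for a general perturbation.

Several actions have since been proposed. Non-polynomial quasi-topological gravities [8] reproduce a general entropy and its Friedmann equation [9]. However, the two such densities examined in Ref. [10] are not smooth at FRW and have fourth-order equations on generic Bianchi I backgrounds. The scalar-tensor tower of Ref. [11] has a strongly coupled scalar and tensor gradient instabilities in the models studied in Ref. [12].

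The closest works give up time diffeomorphisms. Aoki, Gorji and Mukohyama [13] treated quadratic $h$, which corresponds to the logarithmic entropy. They obtained two degrees of freedom by imposing a slicing constraint, and noted that this device extends to other Lagrangians if a certain Poisson bracket has no kernel. Their gravitons have a quartic dispersion. Colléaux [14] extended the spatially covariant regularization to each Lovelock order, but left the number of degrees of freedom as an expectation.

We use the slicing device of Ref. [13] and go further in three ways.

1. We give an action in closed form for every smooth $h$, with no power series assumed. This includes the equation of Ref. [7].
2. We show that the constraint algebra is invertible near FRW, which establishes two degrees of freedom for all $h$ with $h'>0$.
3. We derive the tensor action for all $h$, find that it can be unstable, and remove the instability. In one version gravitational waves propagate as in Einstein gravity, up to an arbitrarily small infrared scale.

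Section II constructs the action. Section III derives the Einstein equation and Newton's law, Section IV the Friedmann equation and the degrees of freedom, and Section V the wave equation. Section VI concludes. We set $c=\hbar=k_B=1$.

## II. THE ENTROPY AND THE ENERGY ON A SCREEN OF ANY ORIENTATION

We first recall how an entropy is encoded in a function $h$ [4,9]. A spherical screen of areal radius $r$ is assigned a curvature $\psi$ and an energy $M$,

$$\psi=\frac{1-\nabla_ar\nabla^ar}{r^2},\qquad M=\frac{r^3h(\psi)}{2G},\qquad h'\!\left(\frac{4\pi}{A}\right)=4G\frac{dS}{dA}.\tag{1}$$

The area law gives $h=\psi$. The entropy $S=A/4G+\beta\ln(A/G)$ gives $h=\psi+\beta G\psi^2/2\pi$.

The final equation of Ref. [7] is also of this type, when its Debye function is evaluated at the horizon temperature $H/2\pi$. It corresponds to

$$h(\psi)=\frac{\psi\,D(2\pi T_D/\sqrt\psi)}{1+\alpha\psi},\qquad D(x)=\frac3{x^3}\int_0^x\frac{y^3dy}{e^y-1}.\tag{2}$$

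Here $\alpha$ is the coefficient of the entropy correction in that equation, a constant for a fixed equation of state. Since $D$ decreases, $h'>0$ wherever $\psi>0$ and $1+\alpha\psi>0$. We take Eq. (2) as a target and do not rely on its original derivation.

Throughout, $h$ is smooth on the real line, and $h'>0$ at the values of $\psi$ taken by the solution considered. A function with singular endpoints, such as (2), is first restricted to any compact subinterval and then extended smoothly. We write

$$W(\psi)=3h-2\psi h'.$$

Now consider a slice with metric $\gamma_{ij}$, Ricci tensor $R_{ij}$ and extrinsic curvature $K_{ij}$. For a symmetric $3\times3$ matrix $X$, let $X^\circ$ be its traceless part and $\operatorname{cof}X$ its cofactor matrix. Define

$$Z_{ij}=\tfrac12R\gamma_{ij}-R_{ij},\qquad Q=Z+\operatorname{cof}K.\tag{3}$$

By the Gauss equation, $Q(e,e)$ is the spacetime sectional curvature of a small screen normal to the unit vector $e$.

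In spherical symmetry $Q=\operatorname{diag}(\psi,b,b)$. In the absence of energy flux, $dM=4\pi r^2\rho\,dr$ reads $8\pi G\rho=W+2h'b$. We therefore need a smooth, rotation-invariant function $\Phi(Q)$ with

$$\Phi(\operatorname{diag}(\psi,b,b))=W(\psi)+2h'(\psi)\,b.\tag{4}$$

The difficulty is that the right side singles out one eigenvalue, and no eigenvalue is distinguished on FRW. To overcome it, put

$$g(y,d)=3\left[h(y+d)-d\,h'(y+d)-h(y)\right]=-3d^2\int_0^1t\,h''(y+td)\,dt,$$

$$\Gamma(y,d)=\sum_{j\ge0}(-2)^j\,g\!\left(y,(-\tfrac12)^jd\right).$$

Because $g$ is $d^2$ times a smooth function, the $j$-th term and all its derivatives are locally $O(2^{-j})$. So $\Gamma$ is smooth. The sum telescopes to give $\Gamma(y,d)+2\Gamma(y,-d/2)=g(y,d)$. With $\bar Q=\operatorname{tr}Q/3$, we define

$$\Phi(Q)=3h(\bar Q)+\operatorname{tr}\Gamma(\bar Q,Q^\circ)=3h(\bar Q)-h''(\bar Q)\operatorname{tr}(Q^\circ)^2+O\big((Q^\circ)^3\big).\tag{5}$$

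A smooth function of a symmetric matrix is smooth, also at coincident eigenvalues, so $\Phi$ is smooth everywhere. For $Q=\operatorname{diag}(\psi,b,b)$ the eigenvalues of $Q^\circ$ are $(d,-d/2,-d/2)$, with $d=\psi-\bar Q=2(\psi-b)/3$. Then $\Phi=3h(\psi)-3d\,h'(\psi)$, which is Eq. (4).

The Lagrangian follows by integrating along rays in $K_{ij}$, as in the Hamiltonian form of Lovelock gravity [15]:

$$\ell(K,Z)=2\Phi(Z)-2\int_0^1\frac{\Phi(Z+\tau^2\operatorname{cof}K)-\Phi(Z)}{\tau^2}\,d\tau+4\nu K_{ij}(\operatorname{cof}\mathcal S)^{ij}.\tag{6}$$

Here $\mathcal S_{ij}=R_{ij}-\frac14R\gamma_{ij}$ is the Schouten tensor, and $\nu$ is a constant to be chosen in Section V. The function $\ell$ is smooth, and it is a polynomial whenever $h$ is. Let $\ell^{ij}=\partial\ell/\partial K_{ij}$. Replacing $K$ by $sK$ and differentiating at $s=1$ gives

$$\ell-K_{ij}\ell^{ij}=2\Phi(Q).\tag{7}$$

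Let $N$ and $N^i$ be the lapse and shift, and put $\Theta_{ij}=(\dot\gamma_{ij}-2\nabla_{(i}N_{j)})/2N$. Our action is

$$I=\frac1{16\pi G}\int dt\,d^3x\sqrt\gamma\left[N\ell^{ij}\Theta_{ij}+2N\Phi(Q)+\lambda^i\partial_iK\right]+I_m.\tag{8}$$

In it $K_{ij}$ is an independent field, $K=\gamma^{ij}K_{ij}$, and $\lambda^i$ is a multiplier. Matter consists of minimally coupled scalar fields or perfect fluids. For $h=\psi$ and $\nu=0$, this is Einstein gravity in constant mean curvature slicing.

## III. DERIVATION OF EINSTEIN EQUATION AND NEWTON'S GRAVITATIONAL LAW

By Eq. (7), the first two terms of (8) differ from $N\ell(\Theta,Z)$ only at second order in $\Theta-K$. So any solution of

$$I_0=\frac1{16\pi G}\int dt\,d^3x\,N\sqrt\gamma\,\ell(\Theta,Z)+I_m$$

with slices of constant mean curvature solves (8), with $K_{ij}=\Theta_{ij}$ and $\lambda^i=0$.

We now find the spherical equations of $I_0$. Since the rotation group is compact, we may impose the symmetry before varying [16]. Take

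$$ds^2=-N^2dt^2+\Lambda^2(dx+N^xdt)^2+r^2d\Omega^2.$$

Let $\partial_n$ and $\partial_s$ be the unit normal and unit radial derivatives, and put $v=r_s/r$. Then $\Theta=\operatorname{diag}(\eta,\kappa,\kappa)$ and $Z=\operatorname{diag}(u,z,z)$, where

$$\eta=\frac{\dot\Lambda-\partial_x(N^x\Lambda)}{N\Lambda},\qquad\kappa=\frac{\partial_nr}{r},\qquad u=\frac{1-r_s^2}{r^2},\qquad z=-\frac{r_{ss}}r.$$

Thus $\psi=u+\kappa^2$ and $b=z+\eta\kappa$. We will use the kinematic identities

$$u_s=2v(z-u),\qquad\partial_nu=-2\kappa u-2v\left[\kappa_s+(\kappa-\eta)v+\kappa N_s/N\right],\tag{9}$$

$$\frac{\nabla_s\nabla_sr}{r}=-b,\qquad\frac{\nabla_n\nabla_sr}{r}=\kappa_s+(\kappa-\eta)v,\qquad\frac{\nabla_n\nabla_nr}{r}=\partial_n\kappa+\kappa^2-\frac{vN_s}N.\tag{10}$$

Insert (4) into (6), first with $\nu=0$, and integrate by parts in $\tau$. This gives $\ell=-4\eta P+4z\widehat{h'}+2\widehat W$, where

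$$P=\int_0^\kappa h'(u+y^2)\,dy,\qquad\widehat f=f(\psi)-2\kappa\int_0^\kappa f'(u+y^2)\,dy.$$

One more integration by parts gives $\int_0^\kappa W'(u+y^2)dy=2P-2uP_u-\kappa h'$. Hence

$$\ell=2W+4h'(z+\kappa^2)-4(\eta+2\kappa)P-8\kappa(z-u)P_u,\tag{11}$$

with $h$ and $W$ evaluated at $\psi$.

The last term of (6) equals $\nu[\eta u^2+2\kappa(2uz-u^2)]$. It is included in (11) by the replacement $P\to P-\nu u^2/4$, which we make from now on. The calculation below uses only $P_\kappa=h'$, so $\nu$ drops out of the spherical equations.

The derivatives of (11) are

$$\begin{aligned}\ell_\eta&=-4P,&\ell_\kappa&=4h'(\kappa-\eta)-8P-8(z-u)P_u,\\ \ell_z&=4(h'-2\kappa P_u),&\ell_u&=2h'-4\eta P_u+4(z-u)(h''-2\kappa P_{uu}).\end{aligned}\tag{12}$$

We vary the reduced Lagrangian $N\Lambda r^2\ell$ and compare the results with the covariant tensor

$$\mathcal E_{ab}=\frac{2h'}r\left(g_{ab}\Box r-\nabla_a\nabla_br\right)-Wg_{ab},\tag{13}$$

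where $a,b$ refer to the $(t,x)$ plane.

The lapse variation gives $2\Lambda r^2\Phi=2\Lambda r^2\mathcal E_{nn}$, by (7) and (4). The shift variation gives

$$\Lambda^2\left[\partial_s(r^2\ell_\eta)-r^2v\ell_\kappa\right]=-4\Lambda^2r^2h'\left[\kappa_s+(\kappa-\eta)v\right]=2\Lambda^2r^2\mathcal E_{ns}.$$

Under $\delta\Lambda=\zeta\Lambda$ we have $\delta\eta=\partial_n\zeta$, $\delta u=2v^2\zeta$ and $\delta z=-2z\zeta+v\zeta_s$. After integration by parts, the coefficient of $N\Lambda r^2\zeta$ is the sum of the following four expressions, evaluated with (9) and (12):

$$\begin{aligned}\ell-(\eta+2\kappa)\ell_\eta-z\ell_z&=2W+4\kappa^2h'+8\kappa uP_u,\\-\partial_n\ell_\eta&=4h'\partial_n\kappa-8P_u\left[\kappa u+v\kappa_s+(\kappa-\eta)v^2+\kappa vN_s/N\right],\\2v^2\ell_u-v\,\partial_s\ell_z&=4v^2h'+8P_u(v\kappa_s-\eta v^2),\\-\ell_z(v^2+vN_s/N)&=(8\kappa P_u-4h')(v^2+vN_s/N).\end{aligned}$$

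All terms containing $P_u$ cancel. By (10), what remains is $2W+4h'\nabla_n\nabla_nr/r=-2\mathcal E_{ss}$.

For the angular equation, differentiating (13) gives the identity

$$\nabla^a(r^2\mathcal E_{ab})=2r\,\mathcal E_\theta\nabla_br,\tag{14}$$

$$\mathcal E_\theta=W'\frac{\Box r}r-\frac{2h''}{r^2}\det(\nabla^a\nabla_br)-\frac{h'}2R_2-W+\psi W',$$

where $R_2$ is the scalar curvature of the $(t,x)$ plane. Invariance under radial diffeomorphisms makes the Euler-Lagrange expressions obey the radial component of the same identity. The angular expression therefore equals $\mathcal E_\theta$ where $r_s\ne0$, and everywhere by continuity in the fields and their derivatives.

We have obtained the modified Einstein equation

$$\mathcal E_{ab}=8\pi G\,T_{ab},\qquad\mathcal E_\theta=8\pi G\,T^\theta{}_\theta.\tag{15}$$

These are the known quasi-topological equations [8,9]. They are fully covariant, although the action (8) is not.

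With $M$ as in (1), Eq. (15) implies

$$\nabla_aM=4\pi r^2\left(T_a{}^b-\delta_a^b\,T^c{}_c\right)\nabla_br.$$

In vacuum $M$ is constant and $\epsilon^{ab}\nabla_br$ is a Killing vector. For non-constant $r$ the metric is therefore

$$ds^2=-f\,dt^2+\frac{dr^2}f+r^2d\Omega^2,\qquad f=1-r^2\psi,\qquad h(\psi)=\frac{2GM}{r^3}.\tag{16}$$

This metric has maximal slices that cross the horizon, as in Einstein gravity [17]. For a constant $C_0\neq0$, take $x=r$, $N^2=\Lambda^{-2}=f+C_0^2/r^4$ and $N^x=C_0N/r^2$. Then $\eta=-2\kappa=2C_0/r^3$, so (16) solves the full theory (8).

A radially falling mass $m$ obeys Newton's law in the form

$$m\frac{d^2r}{d\tau^2}=-\frac m2f'=-mr\left(\frac{3h}{2h'}-\psi\right).\tag{17}$$

For the logarithmic entropy the force is $-(GMm/r^2)\,[1-4\beta G^2M/\pi r^3+\dots]$. This differs from the force law of Ref. [7], and it is the one that accompanies the Friedmann equation in this action.

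At a horizon $\psi=r^{-2}$ and $4\pi T=f'=3rh/h'-2/r$. Differentiating $M=r^3h(r^{-2})/2G$ gives

$$dM=T\,\frac{h'}{4G}\,dA=T\,dS,$$

so the first law holds with the prescribed entropy. For example, Eq. (2) with $D=1$ and $\alpha<0$ gives the Hayward metric [18].

## IV. DERIVATION OF FRIEDMANN EQUATION AND ITS DEGREES OF FREEDOM

The homogeneous slices of an FRW universe have constant mean curvature, and $\psi=b=H^2+k/a^2$. Equation (15) becomes

$$h\!\left(H^2+\frac k{a^2}\right)=\frac{8\pi G}3\rho,\qquad h'\left(\dot H-\frac k{a^2}\right)=-4\pi G(\rho+p).\tag{18}$$

This holds for every spatial curvature and equation of state. For $k=0$ and the function (2), the first equation is that of Ref. [7].

Without any symmetry, varying $N$ in (8) gives the local Friedmann equation

$$\Phi(Z+\operatorname{cof}K)=8\pi G\rho.\tag{19}$$

Bianchi I metrics have constant mean curvature and $Z=0$. Their Lagrangian $\ell(\Theta,0)$ contains only first time derivatives, so their equations are of second order for any anisotropy.

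We now count the degrees of freedom, taking the slices to be compact. We show that there are exactly two for all constrained data in a $C^\infty$ neighbourhood of FRW data with $h'>0$ and $\dot H\le0$. For flat FRW the last condition is $\rho+p\ge0$.

The action (8) is of first order, with momentum $\pi^{ij}=\sqrt\gamma\,\ell^{ij}/32\pi G$. At an isotropic point, Eq. (12) gives $\ell_{\eta\eta}=0$ and $\ell_{\eta\kappa}=\ell_{\kappa\kappa}=-4h'$. By rotation invariance, the full Hessian of $\ell$ in $K_{ij}$ is then $h'$ times that of Einstein gravity. It is invertible, so nearby $K_{ij}$ is a smooth pointwise function of $(\gamma,\pi,Z)$. The Hamiltonian is

$$\int d^3x\,\left(NC+N^iC_i+\mu K\right),\qquad C=\sqrt\gamma\left(\rho-\frac\Phi{8\pi G}\right),\qquad\mu=\frac{\sqrt\gamma\,\nabla_i\lambda^i}{16\pi G}.$$

The $C_i$ generate spatial diffeomorphisms and are first class. The other constraints are $C=0$ and $\partial_iK=0$. Note that $\int\mu=0$.

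Write $C[N]=\int NC$ and $K[\mu]=\int\mu K$, and define

$$UN=\{C,C[N]\},\qquad JN=\{K,C[N]\},\qquad V\mu=\{K,K[\mu]\}.$$

The operators $U$ and $V$ are antisymmetric. All three are differential operators of order at most two, because $C$ and $K$ contain no derivatives of $\pi$ and at most two of $\gamma$. The constraints are preserved in time if and only if

$$UN-J^\dagger\mu=0,\qquad JN+V\mu=\text{a spatial constant}.\tag{20}$$

For spherical data and radial $N$, the flow of $C[N]$ obeys the $ss$ and angular equations in (15). By (14) and matter conservation it preserves the constraints, so $UN=0$. These two equations also fix $\nabla_n\nabla_nr$ and $R_2$, and hence the spacetime Ricci component $\mathcal R_{nn}$, in terms of the data alone. The Raychaudhuri identity then gives

$$JN=\Delta N-\left(K_{ij}K^{ij}+\mathcal R_{nn}\right)N.\tag{21}$$

FRW data are isotropic about every point, so there the operators are determined by their action on radial functions. Thus

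$$U=0,\qquad V=0,\qquad J=\Delta+3\dot H.\tag{22}$$

Here $V$ vanishes because a homogeneous isotropic operator is a polynomial in $\Delta$, hence symmetric, while $V$ is antisymmetric.

Put $N=N_0(t)(1+\tilde N)$ with $\tilde N$ of zero mean, and project both equations (20) onto functions of zero mean. On FRW, Eq. (22) and $\dot H\le0$ make the resulting operator on $(\tilde N,\mu)$ an isomorphism from the Sobolev space $H^2$ to $L^2$. Its coefficients depend continuously on the data, so it remains an isomorphism for nearby data. There is then a unique solution, which is small. In particular $N$ has the sign of $N_0$.

The constant modes remain to be checked. The second equation in (20) already allows a constant. In the first, we have so far $UN-J^\dagger\mu=c_1\sqrt\gamma$ for some constant $c_1$. Multiply by $N$ and integrate. Antisymmetry and the second equation give

$$c_1\int\sqrt\gamma\,N=-\int\mu\,JN=\int\mu\,V\mu-\text{const}\cdot\int\mu=0.$$

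So $c_1=0$, and no further constraint arises. The free function $N_0(t)$ represents time reparametrizations.

Apart from global modes, there are three first-class and two second-class constraints at each point. The number of gravitational degrees of freedom is therefore

$$\tfrac12\left(12-2\times3-2\right)=2.\tag{23}$$

No expansion in perturbations or in the coupling constants has been used.

The same equations give a converse to Section III. For a spherical solution of (8), $U=0$ implies $J^\dagger\mu=0$. If the boundary conditions allow only $\mu=0$, then $K_{ij}=\Theta_{ij}$, because the Hessian of (11) in $(\eta,\kappa)$ has determinant $-16h'^2$. The solution then obeys (15), and Birkhoff's theorem holds.

This also fixes the scalar perturbations of flat FRW with $\rho+p\ge0$. Averaging a scalar plane wave over directions gives a spherical wave with the same time dependence, so these modes obey the linearization of (15). To first order, $\delta\mathcal E_{nn}$ and $\delta\mathcal E_{ns}$ are $h'$ times their Einstein values. With $b_n=\nabla_n\nabla_nr/r$, we also have to this order

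$$\mathcal E_\theta-\mathcal E_{ss}=h'\left(b_n-\tfrac12R_2\right)-\left[h'+2h''(b_n-\psi)\right](b-\psi).$$

Let $\phi$ and $\Psi$ be the time and space potentials in Newtonian gauge, and $\delta\rho_c$ the comoving density perturbation. Without anisotropic stress,

$$h'\,\Delta\Psi=4\pi G\,\delta\rho_c,\qquad h'\phi=(h'+2h''\dot H)\,\Psi.\tag{24}$$

Both potentials are fixed by constraints, so the sound speed of matter is unchanged at short wavelengths. For dust, (24) gives the growth law that Ref. [19] inferred by assuming Birkhoff's theorem.

## V. DERIVATION OF THE GRAVITATIONAL WAVE EQUATION

Take flat FRW and $\gamma_{ij}=a^2(e^\xi)_{ij}$, where $\xi$ is transverse and traceless with physical wave number $q$. Tensor indices are contracted and suppressed below. The shear is $\sigma=\dot\xi/2$ and $Z^\circ=-q^2\xi/2$ at first order. At second order $R=-q^2\xi^2/4$, up to a divergence. The volume element and the trace $3H$ are unperturbed. Define

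$$P_1=\int_0^Hh''(y^2)\,dy,\qquad F=h'-2HP_1,\qquad c=h''-2H\int_0^Hh'''(y^2)\,dy+\nu H,\tag{25}$$

where $h'$ and $h''$ without an argument are evaluated at $H^2$.

Rotation invariance allows only four terms in the expansion of $\ell$, so their coefficients can be read from (12). At $\eta=\kappa=H$ and $u=z=0$,

$$\ell_u+\ell_z=6F,\qquad\ell_{\kappa z}=2\ell_{\eta u}=-8P_1,\qquad\ell_{uz}=-2\ell_{uu}=4c,\qquad\ell_{\kappa u}=\ell_{\eta z}=\ell_{zz}=0.$$

Use these values and the Hessian of Section IV along the directions $\sigma\propto\operatorname{diag}(-2,1,1)$ and $Z^\circ\propto\operatorname{diag}(2,-1,-1)$. The result is

$$\ell^{(2)}=h'\sigma^2+FR-4P_1\,\sigma Z^\circ-2c\,(Z^\circ)^2.\tag{26}$$

We integrate the mixed term by parts, using $q\propto1/a$ and $\dot P_1=h''\dot H$. The tensor action is

$$I^{(2)}=\frac1{64\pi G}\int dt\,d^3x\,a^3\left[h'\dot\xi^2-(h'+2h''\dot H)\,q^2\xi^2-2c\,q^4\xi^2\right].\tag{27}$$

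For quadratic $h$ and $\nu=0$ this agrees with Ref. [13]. The gravitons are never ghosts, since $h'>0$.

Gradient stability is not automatic. For $h=\psi+\alpha_3\psi^3$ with $\alpha_3>0$ and $\nu=0$, one finds $c=-6\alpha_3H^2$, and short waves grow arbitrarily fast. The constant $\nu$ cures this. On any compact time interval with $H>0$, choose it so large that

$$c>0,\qquad h'+2h''\dot H+2cH^2>0.\tag{28}$$

Then every mode with $q\ge H$ has a positive squared frequency. By Section III, this choice changes neither the Friedmann equation nor any spherical solution.

The waves in (27) are still dispersive. This is a small effect for a Planck-scale correction, but not for the Debye model. There $h\propto\psi^{5/2}$ at low temperature, so dust gives $a\propto t^{5/3}$ and $(h'+2h''\dot H)/h'=-4/5$. We now remove the dispersion.

For a symmetric tensor $T$, put $(\operatorname{curl}T)_{ij}=\epsilon_{kl(i}\nabla^kT^l{}_{j)}$. This operation annihilates pure traces. It also annihilates every spherical tensor. Indeed, the curl of such a tensor is odd under reflections that fix the radial direction, while every symmetric tensor invariant under rotations about that direction is even. On transverse traceless waves, $\operatorname{curl}^2=q^2$.

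Choose an infrared scale $\varepsilon>0$ and define

$$\mathcal G=(\varepsilon^2-\Delta)^{-1}+\varepsilon^2(\varepsilon^2-\Delta)^{-2},\qquad T^\flat=\mathcal G\operatorname{curl}^2T,\qquad T^\sharp=\mathcal G\operatorname{curl}T.$$

Let $\Pi^{ij}=\ell^{ij}/2$ and $\sigma=K^\circ$, and evaluate $h'$, $F$ and $c$ at $H=K/3$. In the action (8), replace $2\Phi$ by $2\Phi-B$, where

$$B=|\Pi^\flat|^2-h'|\sigma^\flat|^2-2c\,|Z^\flat|^2+(1-F)\,|Z^\sharp|^2.\tag{29}$$

Both $B$ and its first variation vanish on spherical fields, and on the homogeneous fields of Bianchi I. So Section III and Eqs. (18), (22) and (24) are unchanged, while (19) acquires the term $-B/2$ on its left side.

The count (23) is unchanged as well. The momentum is the same as before. The maps $\flat$ and $\sharp$, and their variations with respect to $\gamma$, are operators of order at most zero. Hence $B$ adds to $U$ and $J$ bounded operators from $H^2$ to $L^2$. Their norms tend to zero as the data approach FRW, so the argument after Eq. (22) applies as it stands.

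For tensor waves, Eq. (26) gives $\Pi^\circ=h'\sigma-2P_1Z^\circ$. Without $B$, the quadratic Lagrangian in first-order form is $a^3(\Pi^\circ\dot\xi-\mathcal H_0)/16\pi G$, where

$$\mathcal H_0=\frac{(\Pi^\circ-P_1q^2\xi)^2}{h'}+\frac c2q^4\xi^2+\frac F4q^2\xi^2.$$

On these waves $T^\flat=\chi T$ and $|Z^\sharp|^2=\chi^2q^2\xi^2/4$, with $\chi=1-\varepsilon^4/(q^2+\varepsilon^2)^2$. Adding $B$ therefore replaces $\mathcal H_0$ by

$$\mathcal H=\chi^2\left[(\Pi^\circ)^2+\tfrac14q^2\xi^2\right]+(1-\chi^2)\,\mathcal H_0.\tag{30}$$

The bracket is the tensor Hamiltonian of Einstein gravity. The coefficient of $(\Pi^\circ)^2$ in $\mathcal H$ is positive for all $q$.

Since $1-\chi^2\le2\varepsilon^4/q^4$, at large $q$ the coefficients of $(\Pi^\circ)^2$, $\Pi^\circ\xi$ and $\xi^2$ differ from their Einstein values by $O(\varepsilon^4/q^4)$, $O(\varepsilon^4/q^2)$ and $O(\varepsilon^4)$ respectively. The squared frequency is thus $q^2+O(\varepsilon^4)$, and the waves are luminal. At fixed $q>0$, the limit $\varepsilon\to0$ gives

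$$\ddot\xi+3H\dot\xi+q^2\xi=0.\tag{31}$$

This holds for every $h$ with $h'>0$, for every $\nu$, and in both expansion and contraction.

## VI. CONCLUSION

We have derived the entropic Friedmann equation, for any smooth entropy increasing with area and for the Debye model, from the single action (8). The same action gives the Einstein equation (15), Newton's law (17) and black holes with the prescribed entropy. It is smooth on FRW, has second-order equations on Bianchi I, and has exactly two gravitational degrees of freedom near FRW at the nonlinear level.

The local action can be made stable against sub-Hubble tensor perturbations during any finite period of expansion. With the term (29), gravitational waves are luminal. Their speed alone therefore cannot constrain the entropy-area relation, unless one assumes more about the underlying theory.

The construction has limits. It uses a preferred foliation, and (29) is nonlocal within each slice. A function $h$ with singular endpoints is realized on each compact range of curvature, not at the endpoints. The count (23) is a Dirac analysis near FRW and is not an existence theorem for the Cauchy problem. We have not studied non-spherical perturbations of the black holes, and we make no claim that a particular $h$ fits observations.
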